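\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Exs}[Lemma]{Examples}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\NN}{\mathfrak{N}}
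\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title[Flat Mittag--Leffler modules and cotorsion pairs]{Flat Mittag--Leffler modules need not generate the flat cotorsion pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D40, 16E30, 16E50, 13C11, 03E35, 03E75.}
\keywords{Mittag--Leffler module, cotorsion pair, deconstructible class, Boolean ring, almost disjoint family, Revised GCH.}

\begin{abstract}
Let $\D$ and $\F$ be the classes of all flat Mittag--Leffler modules and of all flat modules over a ring. Herbera and Trlifaj conjectured that (1) ${}^\perp(\D^\perp)=\F$, and that (2) this equality is equivalent to the deconstructibility of ${}^\perp(\D^\perp)$. Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek proved (1) for countable rings.

We disprove both conjectures in ZFC, by a ring of the least possible cardinality. Over the free Boolean ring on $\aleph_1$ generators, ${}^\perp(\D^\perp)$ is the class of all modules of projective dimension at most one, and it contains no simple module. We also show in ZFC that (1) fails for each commutative noetherian ring with at least $\beth_\omega$ prime ideals. If $0^\sharp$ does not exist, then a commutative noetherian ring satisfies (1) exactly when its spectrum is countable. For the ring $\mathbb C[x]$, (1) is independent of ZFC + GCH, granted the consistency of a supercompact cardinal.
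\end{abstract}

\maketitle

\section{Introduction}

By Raynaud and Gruson \cite{RG}, a module is projective if and only if it is flat, Mittag--Leffler, and a direct sum of countably generated modules. Omitting the last condition leads to the class $\D$ of all flat Mittag--Leffler modules, which Drinfeld proposed as a basis for infinite dimensional vector bundles \cite{D}. Herbera and Trlifaj \cite{HT} identified $\D$ with the class of all $\aleph_1$--projective modules, and proved that it is deconstructible only over right perfect rings. Later, \v Saroch showed that it is precovering only over these rings \cite{Sa}.

For homological purposes one therefore passes to the cotorsion pair generated by $\D$. Its left hand class $\A={}^\perp(\D^\perp)$ lies between $\D$ and the class $\F$ of all flat modules. In \cite[\S7]{HT}, positive answers were conjectured to the following questions:

\smallskip
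(1) \, Is $\A=\F$ for every ring? Equivalently, is each module in $\D^\perp$ cotorsion?

\smallskip
(2) \, Is $\A=\F$ at least whenever $\A$ is deconstructible?

\smallskip
The earlier results on (1) are positive. It was proved in \cite[Corollary 7.7]{HT} for countable rings over which $\D$ is closed under products. \v Saroch and Trlifaj \cite{ST} replaced the assumption on products by the Singular Cardinal Hypothesis (SCH), and Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek \cite{BS} settled all countable rings in ZFC. The most general result known to us is due to Cort\'es-Izurdiaga \cite{C}: $\A$ contains all totally ordered direct limits of modules in $\D$, so (1) holds whenever each flat module is filtered by such limits.

In Theorem \ref{main} we answer both questions in the negative, in ZFC. Over the free Boolean ring on $\aleph_1$ generators we compute the cotorsion pair completely: $\A$ is the deconstructible class of all modules of projective dimension at most $1$, while the simple modules are flat of projective dimension $2$. In view of \cite{BS}, no smaller counterexample exists. By change of rings, (1) also fails for all polynomial rings in uncountably many commuting variables over a non--zero commutative ring, and for all infinite products of non--zero commutative rings (Theorem \ref{independent}).

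\smallskip
None of these rings is noetherian. Given the geometric origin of the problem, one is led to ask

\smallskip
(3) \, For which commutative noetherian rings $R$ is $\A=\F$?

\smallskip
The answer depends on the size of the spectrum. The equality holds if $\Spec R$ is countable, as follows from \cite{BS} and \cite{HPS}. In Theorem \ref{noetherian} we prove in ZFC that it fails if $|\Spec R|\ge\beth_\omega$. So there are counterexamples among the principal ideal domains $k[x]$. Under SCH the bound drops to $\aleph_2$. If $0^\sharp$ does not exist, for instance if $V=L$, it drops to $\aleph_1$, and (3) is answered completely. Some hypothesis is needed for this last step: Theorem \ref{consistent} gives a model of GCH in which $\A=\F$ for all right hereditary rings of cardinality $\aleph_1$. Thus already for the complex affine line, (1) is independent of ZFC + GCH, relative to a supercompact cardinal.

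The set theory used for (3) comes from the study of almost disjoint families. In \S\ref{sparse} we adapt to modules the filtration arguments of Hajnal, Juh\'asz and Shelah \cite{HJS1} and of Kojman \cite{K}, the latter based on Shelah's Revised GCH Theorem \cite{Sh1}. In \S\ref{ladders} we use the forcing of \cite{HJS2}, and a gluing construction modelled on those of \cite[\S5]{HT} and \cite{BS}.

\smallskip
Modules are unital right modules. For a class $\mathcal C$ of modules, we put $\mathcal C^\perp=\Ker\Ext^1_R(\mathcal C,-)$ and ${}^\perp\mathcal C=\Ker\Ext^1_R(-,\mathcal C)$. We write $\D(R)$, $\A(R)$ and $\F(R)$ when the ring has to be specified. A module is \emph{$\mathcal C$--filtered} if it is the union of a continuous well--ordered chain of submodules that starts with $0$ and has consecutive factors isomorphic to members of $\mathcal C$. The class $\mathcal C$ is \emph{deconstructible} if there is a set $\Scal\subseteq\mathcal C$ such that all modules in $\mathcal C$ are $\Scal$--filtered. The class $\Pone$ of all modules of projective dimension at most $1$ equals ${}^\perp\mathcal C$, where $\mathcal C$ consists of the quotients of injective modules. The following results are used throughout.

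\begin{itemize}
\item[(F1)] Each ${}^\perp\mathcal C$--filtered module belongs to ${}^\perp\mathcal C$ (Eklof's Lemma). If $\Scal$ is a set of modules containing $R$, then ${}^\perp(\Scal^\perp)$ consists of the direct summands of $\Scal$--filtered modules \cite[Lemma 6.2, Corollary 6.14]{GT}.
\item[(F2)] Each element of a module in $\D$ lies in a projective pure submodule \cite{RG}. If the direct limit of each countable chain in a direct system of modules from $\D$ belongs to $\D$, then so does the direct limit of the whole system \cite[Proposition 2.2]{HT}.
\item[(F3)] $\A$ contains all direct limits of countable chains of modules from $\D$, and hence all countably presented flat modules \cite[Theorem 6]{BS}.
\end{itemize}

\section{Nonsingular modules, countable subrings, and projective dimension}\label{boolean}

We will show that over a suitable von Neumann regular ring, every nonsingular module is filtered by modules induced from hereditary subrings.

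\begin{Notation}\label{ring}
Let $k$ be a field. In this section,
$$R=k[e_\alpha\mid\alpha<\omega_1]/(e_\alpha^2-e_\alpha\mid\alpha<\omega_1),$$
that is, $R$ is the ring of all locally constant functions $\{0,1\}^{\omega_1}\to k$. For $k=\mathbb F_2$, this is the free Boolean ring on $\aleph_1$ generators.

For $\alpha<\omega_1$, let $R_\alpha$ and $R^\alpha$ be the subalgebras generated by the $e_\beta$ with $\beta<\alpha$, and with $\beta\ge\alpha$, respectively. Then $R=R_\alpha\otimes_kR^\alpha$ is a free $R_\alpha$--module, and each countable subset of $R$ lies in some $R_\alpha$. All these rings are von Neumann regular, so their ideals are generated by idempotents and all their modules are flat. Since $R_\alpha$ has only countably many idempotents, its ideals are countably generated.

An ideal of one of these rings is \emph{dense} if its annihilator is zero or, equivalently, if it is essential. An $R$--module is \emph{nonsingular} if no non--zero element is annihilated by a dense ideal. Projective modules are nonsingular. Hence so are all modules in $\D$, by (F2).
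\end{Notation}

\begin{Lemma}\label{ccc}
\begin{itemize}
\item[(i)] For $n<\omega$, the module $R^n$ contains no uncountable direct sum of non--zero submodules. So each submodule of $R^n$ has a countably generated essential submodule.
\item[(ii)] If $I$ is a dense ideal of $R_\alpha$, then $IR$ is dense in $R$, and $IR_\beta$ is dense in $R_\beta$ for $\alpha\le\beta<\omega_1$.
\end{itemize}
\end{Lemma}

\begin{Proof}
(i). A finitely generated submodule $Y$ of $R^n$ is a direct summand, so the dimension of its fibres is a locally constant function on $\{0,1\}^{\omega_1}$. The integral of this function with respect to the usual product measure is at most $n$, is positive for $Y\ne0$, and is additive on direct sums. This gives the first claim. For the second, take a maximal independent family of non--zero cyclic submodules.

(ii). Both $R$ and $R_\beta$ are free $R_\alpha$--modules, so $I$ annihilates none of their non--zero elements.
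\end{Proof}

\begin{Prop}\label{nonsingular}
Each nonsingular $R$--module $M$ is filtered by modules of the form $R/J$, where $J$ is a countably generated ideal. In particular, $\pd_RM\le1$.
\end{Prop}

\begin{Proof}
If $0\ne x\in M$, then some idempotent $f\ne0$ annihilates $\mathrm{ann}(x)$, and then $\mathrm{ann}(xf)=(1-f)R$. So a maximal independent family of non--zero cyclic projective submodules yields an essential submodule $P=\bigoplus_ip_iR$ of $M$, where $\mathrm{ann}(p_i)=(1-f_i)R$ for idempotents $f_i$. For $\alpha<\omega_1$, put
\begin{align*}
P_\alpha&=\bigoplus\{p_iR_\alpha\mid f_i\in R_\alpha\},\\
M_\alpha&=\{x\in M\mid xI\subseteq P_\alpha\text{ for some dense ideal $I$ of $R_\alpha$}\}.
\end{align*}
The multiplication map $P_\alpha\otimes_{R_\alpha}R\to P$ is injective, because $f_iR_\alpha\otimes_{R_\alpha}R\cong f_iR$. Finite intersections of dense ideals are dense, so $M_\alpha$ is an $R_\alpha$--submodule of $M$. By Lemma \ref{ccc}(ii), $M_\alpha\subseteq M_\beta$ for $\alpha\le\beta$.

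We have $M=\bigcup_{\alpha<\omega_1}M_\alpha$. Indeed, for $x\in M$ the ideal $\{r\in R\mid xr\in P\}$ is essential. By Lemma \ref{ccc}(i), it contains a countable set $E$ with zero annihilator. If $\alpha$ is so large that $E\subseteq R_\alpha$ and $xE\subseteq P_\alpha$, then $x\in M_\alpha$.

We claim that the multiplication map $M_\alpha\otimes_{R_\alpha}R\to M$ is injective. Suppose that $\sum_{l<n}x_lb_l=0$, where $x_l\in M_\alpha$ and the $b_l$ are distinct elements of a basis of $R$ over $R_\alpha$. Choose a dense ideal $I$ of $R_\alpha$ such that $x_lI\subseteq P_\alpha$ for all $l<n$. For $r\in I$ we have $\sum_l(x_lr)b_l=0$ with $x_lr\in P_\alpha$, whence $x_lr=0$ for all $l$. So each $x_l$ is annihilated by the dense ideal $IR$, and $x_l=0$. This proves the claim.

Now let $N_\alpha=\sum_{\beta<\alpha}M_\beta R$ for $\alpha\le\omega_1$. This is a continuous chain from $0$ to $M$. For $\alpha<\omega_1$, put $M'_\alpha=\sum_{\beta<\alpha}M_\beta R_\alpha\subseteq M_\alpha$. Then $N_{\alpha+1}=M_\alpha R$ and $N_\alpha=M'_\alpha R$, so the claim gives
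$$N_{\alpha+1}/N_\alpha\cong(M_\alpha/M'_\alpha)\otimes_{R_\alpha}R.$$
Like every module, $M_\alpha/M'_\alpha$ is filtered by cyclic modules $R_\alpha/J_0$. Since $R$ is free over $R_\alpha$, the module $N_{\alpha+1}/N_\alpha$ is filtered by the modules $R/J_0R$, and each $J_0R$ is countably generated.

Finally, a countably generated ideal of $R$ is generated by orthogonal idempotents, so it is projective. Thus $M\in\Pone$ by (F1).
\end{Proof}

Part (i) of the next lemma is classical, cf.\ \cite{P}; we include the short argument.

\begin{Lemma}\label{pdone}
\begin{itemize}
\item[(i)] Each simple $R$--module has projective dimension $2$.
\item[(ii)] Each module in $\Pone$ is filtered by countably presented modules.
\end{itemize}
\end{Lemma}

\begin{Proof}
(i). Let $\m$ be a maximal ideal. Then $\pd_R\m\le1$ by Proposition \ref{nonsingular}. Suppose that $\m$ is projective. By Kaplansky's theorem it is a direct sum of countably generated ideals, so it is countably generated by Lemma \ref{ccc}(i). Then $\m=\m_0R$ for an ideal $\m_0$ of some $R_\alpha$. But $R/\m_0R\cong(R_\alpha/\m_0)\otimes_kR^\alpha$ is not a field.

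(ii). Let $M=R^{(\Lambda)}/K$, where $K=\bigoplus_{t\in T}K_t$ and each $K_t$ is countably generated and projective. Call $U\subseteq\Lambda$ \emph{closed} if $K\cap R^{(U)}$ is the sum of some of the $K_t$.

Let $U$ be finite. By Lemma \ref{ccc}(i), an essential submodule of $K\cap R^{(U)}$ lies in a sum $K'$ of countably many $K_t$. As $K/K'$ is nonsingular, $K\cap R^{(U)}\subseteq K'$. Therefore, given a countable set $U_0\subseteq\Lambda$, we can choose countable sets $U_0\subseteq U_1\subseteq\cdots$ and $T_n\subseteq T$ such that
$$K\cap R^{(U_n)}\subseteq\bigoplus_{t\in T_n}K_t\subseteq R^{(U_{n+1})}.$$
Then $U=\bigcup_nU_n$ is countable and closed, and the image of $R^{(U)}$ in $M$ is countably presented.

For any closed $U$, the quotient of $M$ by the image of $R^{(U)}$ has a presentation of the same kind, given by $R^{(\Lambda\setminus U)}$ and the remaining $K_t$. If $U'$ is closed for this presentation, then $U\cup U'$ is closed for the original one. Since unions of chains of closed sets are closed, transfinite recursion yields the required filtration.
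\end{Proof}

We can now answer questions (1) and (2).

\begin{Th}\label{main}
Let $R$ be the ring from Notation \ref{ring}. Then:
\begin{itemize}
\item[(i)] $C\in\D^\perp$ if and only if each homomorphism from a countably generated ideal to $C$ extends to $R$.
\item[(ii)] ${}^\perp(\D^\perp)=\Pone$, and this class is deconstructible.
\item[(iii)] All modules are flat, but no simple module belongs to ${}^\perp(\D^\perp)$.
\end{itemize}
In particular, both questions have a negative answer for a Boolean ring of cardinality $\aleph_1$ and global dimension $2$.
\end{Th}

\begin{Proof}
All countably presented modules are flat, so they belong to $\A$ by (F3). This gives the only--if part of (i). The if part follows from Proposition \ref{nonsingular} and (F1).

By Proposition \ref{nonsingular}, $\D\subseteq\Pone$, and hence $\A\subseteq{}^\perp(\Pone^\perp)=\Pone$. By Lemma \ref{pdone}(ii) and (F1), $\Pone\subseteq\A$ and $\A$ is deconstructible. Part (iii) follows from (ii) and Lemma \ref{pdone}(i). Since ideals are nonsingular, the global dimension of $R$ is $2$.
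\end{Proof}

\section{Change of rings}\label{change}

Two simple observations allow us to transfer the counterexample to more familiar rings.

\begin{Lemma}\label{up}
Let $S\to T$ be a ring homomorphism. If $F\in\A(S)$, then $F\otimes_ST\in\A(T)$.
\end{Lemma}

\begin{Proof}
Let $C\in\D(T)^\perp$. For each flat $S$--module $M$ we have $\Ext^1_S(M,C)\cong\Ext^1_T(M\otimes_ST,C)$. If $M\in\D(S)$, then $M\otimes_ST\in\D(T)$, because $(M\otimes_ST)\otimes_T-\cong M\otimes_S-$. So $C\in\D(S)^\perp$, and $\Ext^1_T(F\otimes_ST,C)\cong\Ext^1_S(F,C)=0$.
\end{Proof}

\begin{Lemma}\label{down}
Let $R\to T$ be a ring homomorphism such that $\pd_RM\le1$ for all $M\in\D(T)$. Then $\pd_RM\le1$ for all $M\in\A(T)$.
\end{Lemma}

\begin{Proof}
Let $N$ be an $R$--module with injective envelope $E$, and put $C=E/N$. Since $T\in\D(T)$, we have $\Ext^i_R(T,C)=0$ for all $i\ge1$. So free resolutions over $T$ compute $\Ext_R(-,C)$, and for each $T$--module $M$,
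$$\Ext^1_T(M,\Hom_R(T,C))\cong\Ext^1_R(M,C)\cong\Ext^2_R(M,N).$$
These groups vanish for all $M\in\D(T)$, and therefore for all $M\in\A(T)$.
\end{Proof}

\begin{Def}
Let $(a_\alpha\mid\alpha<\omega_1)$ be a family of elements of a commutative ring $S$. For a finite partial function $s$ from $\omega_1$ to $\{0,1\}$, put $S_s=S/(a_\alpha-s(\alpha)\mid\alpha\in\dom s)$. The family is \emph{independent} if $S_s\ne0$ for all $s$.
\end{Def}

\begin{Th}\label{independent}
If a commutative ring $S$ has an independent family $(a_\alpha\mid\alpha<\omega_1)$, then $\A(S)\ne\F(S)$.
\end{Th}

\begin{Proof}
Since $\mathbb Z$ is noetherian, there is $s$ such that all the rings $S_{s'}$ with $s'\supseteq s$ have the same characteristic $n\neq1$. Put $k=\mathbb Q$ if $n=0$, and otherwise $k=\mathbb F_p$ for a prime $p$ dividing $n$. Then $S_{s'}\otimes_{\mathbb Z}k\ne0$ for all $s'\supseteq s$. We discard the finitely many $a_\alpha$ with $\alpha\in\dom s$ and renumber the others. Their images form an independent family in $S_s\otimes_{\mathbb Z}k$. Let $F=S[a_\alpha^{-1}\mid\alpha<\omega_1]$, a flat $S$--module.

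Put $T_0=(S_s\otimes_{\mathbb Z}k)/(a_\alpha^2-a_\alpha\mid\alpha<\omega_1)$. The family remains independent in $T_0$, since any finitely many of the new relations follow from relations of the form $a_\alpha=0$ or $a_\alpha=1$, which can be prescribed freely. Let $R$ be as in Notation \ref{ring}. Each non--zero ideal of $R$ contains a non--zero product of elements $e_\alpha$ and $1-e_\beta$, so $e_\alpha\mapsto a_\alpha$ embeds $R$ into $T_0$.

Let $T$ be the quotient of $T_0$ by an ideal maximal among those meeting $R$ trivially. Then $R\subseteq T$, and $tT\cap R\ne0$ for each $0\ne t\in T$. So $T$ is nonsingular over $R$. By (F2), so is every module in $\D(T)$. Proposition \ref{nonsingular} and Lemma \ref{down} show that $\pd_RM\le1$ for all $M\in\A(T)$.

However, $F\otimes_ST\cong T/\m T$, where $\m$ is the maximal ideal of $R$ generated by all the $1-e_\alpha$. This module is non--zero, because no finite product of the $e_\alpha$ vanishes in $T$. Over $R$ it is a direct sum of copies of $R/\m$, so it has projective dimension $2$. By Lemma \ref{up}, $F\notin\A(S)$.
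\end{Proof}

\begin{Exs}
(1) The theorem applies to polynomial rings in uncountably many variables over any non--zero commutative ring. So there are counterexamples of cardinality $\aleph_1$ among unique factorization domains.

(2) There is a family $(A_\alpha\mid\alpha<\omega_1)$ of subsets of $\omega$ such that $\bigcap_{\alpha\in u}A_\alpha\setminus\bigcup_{\beta\in v}A_\beta\neq\emptyset$ for all disjoint finite sets $u,v$. Their characteristic functions are independent in any product $\prod_{n<\omega}S_n$ of non--zero commutative rings. So $\A\ne\F$ for all infinite products of such rings, including the self--injective regular rings $k^\omega$. Interpolating the characteristic functions, we get the same conclusion for the ring of entire functions.
\end{Exs}

\section{Sparse modules and noetherian rings}\label{sparse}

Over a principal ideal domain all modules lie in $\Pone$, so a different invariant is needed. We will count the ideals by which an element is divisible.

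\begin{Notation}\label{domain}
Until Theorem \ref{noetherian}, $R$ is a commutative domain with quotient field $Q$, and $\Theta$ is an infinite set of non--zero ideals, any infinitely many of which have zero intersection. We put $\theta=|\Theta|$ and $\lambda_0=2^{|R|}$. Note that $\theta^{\aleph_0}\le\lambda_0=\lambda_0^{\aleph_0}$.

For an element $x$ of a module $X$, let $\Theta_X(x)=\{I\in\Theta\mid x\in XI\}$. If $x$ lies in a pure submodule $Y$, then $\Theta_Y(x)=\Theta_X(x)$. For an infinite cardinal $\sigma$, we call $X$ \emph{$\sigma$--sparse} if $X$ is flat and $|\Theta_X(x)|<\sigma$ for all $0\ne x\in X$. Free modules are $\aleph_0$--sparse. Hence so are all modules in $\D$, by (F2). The flat module $Q$ is not $\theta$--sparse.
\end{Notation}

\begin{Lemma}\label{criterion}
Let $\K\supseteq\D$ be a class of $\theta$--sparse modules closed under isomorphisms and pure submodules. Assume that each $X\in\K$ with $|X|>\lambda_0$ is the union of a continuous well--ordered chain of pure submodules $N$ satisfying $|N|<|X|$ and $X/N\in\K$. Then all modules in $\A$ are $\theta$--sparse. In particular, $Q\notin\A$.
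\end{Lemma}

\begin{Proof}
Let $\Scal$ be a set of representatives of the modules in $\K$ of cardinality at most $\lambda_0$. The first term and the consecutive factors of a chain as above belong to $\K$, being pure submodules of members of $\K$. So, by induction on cardinality, all modules in $\K$ are $\Scal$--filtered. By (F1), $\Scal^\perp\subseteq\D^\perp$, and each module in $\A$ is a direct summand of an $\Scal$--filtered module $X=\bigcup_\xi X_\xi$.

Such an $X$ is flat, and the $X_\xi$ are pure in it. If $x\in X_{\xi+1}\setminus X_\xi$, then
$$\Theta_X(x)=\Theta_{X_{\xi+1}}(x)\subseteq\Theta_{X_{\xi+1}/X_\xi}(x+X_\xi).$$
So $X$ is $\theta$--sparse, and so are its direct summands.
\end{Proof}

Given $X$, by a \emph{model} we mean an elementary submodel $\NN$ of $(H(\chi),\in)$, for a fixed large regular $\chi$, such that $\lambda_0+1\subseteq\NN$ and such that $R$, $\Theta$, $X$ and any further specified data are elements of $\NN$. Each element of $\NN$ of cardinality at most $\lambda_0$ is then a subset of $\NN$. In particular, $R\cup\Theta\subseteq\NN$, and $X\cap\NN$ is a pure submodule of $X$.

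We need the following consequence of the Revised GCH Theorem \cite{Sh1}, see \cite[\S2]{K}. It is a theorem of ZFC.

\begin{itemize}
\item[(F4)] Let $\nu\ge\beth_\omega$. For all sufficiently large regular $\kappa<\beth_\omega$, there is a family of $\nu$ subsets of $\nu$, each of cardinality $\kappa$, such that every subset of $\nu$ of cardinality $\kappa$ contains a member of the family.
\end{itemize}

\begin{Prop}\label{zfc}
If $\theta\ge\beth_\omega$, then $Q\notin\A$.
\end{Prop}

\begin{Proof}
We apply Lemma \ref{criterion} to the class $\K$ of all modules that are $\sigma$--sparse for some $\sigma<\beth_\omega$. Let $X$ be $\sigma$--sparse, with $\sigma<\beth_\omega$ and $\lambda=|X|>\lambda_0$. Take a continuous chain of models $(\NN_\xi\mid\xi<\lambda)$ whose union contains $X$, such that $\xi\subseteq\NN_\xi\in\NN_{\xi+1}$ and $|\NN_\xi|=\lambda_0+|\xi|$. It suffices to show that $X/N\in\K$ for $N=X\cap\NN_\delta$, whenever $\delta<\lambda$ is a limit ordinal.

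Let $\nu=|\NN_\delta|$, so $\beth_\omega\le\nu\subseteq\NN_\delta$. Choose a regular $\kappa<\beth_\omega$ as in (F4), with $\kappa\ge\sigma$ and $\kappa\ne\cf\delta$. As in \cite[\S2]{K}, each set $Z\subseteq\NN_\delta$ of cardinality $\kappa$ has a subset of cardinality $\kappa$ which is an element of $\NN_\delta$. Indeed, $|Z\cap\NN_\xi|=\kappa$ for some $\xi<\delta$. By elementarity, $\NN_\delta$ contains a family of least cardinality with the property in (F4) for subsets of $\NN_\xi$. It has at most $\nu$ members, so all of them lie in $\NN_\delta$.

Suppose that $x\in X$ and $|\Theta_{X/N}(x+N)|\ge\kappa$. Then there is a function $h$ into $N$, defined on a subset of $\Theta$ of cardinality $\kappa$, such that $x-h(I)\in XI$ for all $I\in\dom h$. Its graph is a subset of $\NN_\delta$, so it has a restriction $h'\in\NN_\delta$ of cardinality $\kappa$. By elementarity, there is $x'\in N$ with $x'-h'(I)\in XI$ for all $I\in\dom h'$. Then $|\Theta_X(x-x')|\ge\kappa\ge\sigma$, and $x=x'\in N$. So $X/N$ is $\kappa$--sparse.
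\end{Proof}

In this proof the bound $\sigma$ may grow each time we pass to a quotient. For small $\theta$ we have to prevent that, and we will use one of two hypotheses:

\begin{itemize}
\item[(I)] $\theta=\aleph_2$, and SCH holds;
\item[(II)] $\theta=\aleph_1$, SCH holds, and $\square_\mu$ holds for each singular $\mu$ of cofinality $\omega$.
\end{itemize}

From SCH we only need that $\nu^{\aleph_0}\le\nu^+$ for all $\nu\ge2^{\aleph_0}$, with $\nu^{\aleph_0}=\nu$ if moreover $\cf\nu>\omega$. The principle $\square_\mu$ provides closed unbounded sets $C_\xi\subseteq\xi$ of order type at most $\mu$, for the limit ordinals $\xi<\mu^+$, such that $C_\gamma=C_\xi\cap\gamma$ for each limit point $\gamma<\xi$ of $C_\xi$. Notice that $|C_\gamma|<\mu$ for these $\gamma$.

\begin{Def}
A family $\mathcal I$ of subsets of $\Theta$ is \emph{thick} if it is closed under subsets, and each $A\subseteq\Theta$ of cardinality $\theta$ has a subset $A'$ of cardinality $\theta$ such that every uncountable subset of $A'$ contains an uncountable member of $\mathcal I$. The intersection of two thick families is thick.

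A set $Y$ is \emph{captured} by a model $\NN$ if all countable subsets of $Y$ are elements of $\NN$. Captured sets are subsets of $\NN$, and they are closed under finite unions. The model $\NN$ is \emph{good} if, for each $h\colon\Theta\to\NN$, the family of all $A\subseteq\Theta$ such that $h[A]$ is captured by $\NN$ is thick.
\end{Def}

\begin{Lemma}\label{good}
Assume {\rm (I)} or {\rm (II)}, and let $\lambda=|X|>\lambda_0$. Then $X$ is contained in the union of a continuous well--ordered chain of good models of cardinality less than $\lambda$.
\end{Lemma}

\begin{Proof}
Observe that a model which is the union of countably many captured sets is good.

Suppose first that $\lambda$ is not the successor of a cardinal of cofinality $\omega$. Then $\nu^{\aleph_0}<\lambda$ for all $\nu<\lambda$. So we can cover $X$ by a continuous chain of length $\cf\lambda$ of models of cardinality less than $\lambda$, whose non--limit terms are closed under countable subsets. The terms at limits of uncountable cofinality are closed as well, and the remaining ones are countable unions of closed terms. Hence all of them are good.

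Now let $\lambda=\mu^+$, where $\mu=\sup_{n<\omega}\mu_n$ with $\mu_n<\mu$. Then $\mu>\lambda_0$, and $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$. Cover $X$ by a continuous chain $(\NN_\xi\mid\xi<\lambda)$ of models of cardinality $\mu$ with $\mu\subseteq\NN_0$, chosen together with surjections $f_\xi\colon\mu\to\NN_\xi$ so that $(f_\eta\mid\eta\le\xi)\in\NN_{\xi+1}$. In case (II), we also require $C_\xi\in\NN_{\xi+1}$ for limit $\xi$. We show that $\NN_\delta$ is good for each limit $\delta<\lambda$.

If $Y\in\NN_\delta$ and $|Y|<\mu$, then the set of all countable subsets of $Y$ is an element of $\NN_\delta$ of cardinality less than $\mu$. So $\NN_\delta$ captures $Y$. In particular, it captures $f_\xi[\mu_n]$ for all $\xi<\delta$ and $n<\omega$.

Assume (I), and let $h\colon\Theta\to\NN_\delta$ and $A\subseteq\Theta$ with $|A|=\aleph_2$ be given. If $\cf\delta\ne\omega_2$, choose $A'\subseteq A$ of cardinality $\aleph_2$ which $h$ maps into one $\NN_\xi$ with $\xi<\delta$. If $\cf\delta=\omega_2$, put $A'=A$. In either case, each uncountable subset of $A'$ has an uncountable subset mapped into one $\NN_\xi$ with $\xi<\delta$, and hence an uncountable subset mapped into one $f_\xi[\mu_n]$.

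Assume (II). If $\cf\delta=\omega$, then $\NN_\delta$ is the union of countably many sets $f_\xi[\mu_n]$. Otherwise it is the union of the sets $Y_n=\bigcup_{\xi\in C_\delta}f_\xi[\mu_n]$. Each countable subset of $Y_n$ lies in $\bigcup_{\xi\in C_\gamma}f_\xi[\mu_n]$ for a limit point $\gamma<\delta$ of $C_\delta$. The latter set is an element of $\NN_{\gamma+1}$ of cardinality less than $\mu$. So $Y_n$ is captured.
\end{Proof}

\begin{Prop}\label{sch}
If {\rm (I)} or {\rm (II)} holds, then $Q\notin\A$.
\end{Prop}

\begin{Proof}
Let $\K$ be the class of all flat modules $X$ admitting an epimorphism of abelian groups $\pi\colon G\to X$ and a set $\W$ of families $W=(W_I\mid I\in\Theta)$ of subgroups of $G$, upward directed by termwise inclusion, such that
\begin{itemize}
\item[(a)] $\bigcap_{I\in B}W_I\subseteq\Ker\pi$ for each $W\in\W$ and each infinite $B\subseteq\Theta$;
\item[(b)] for each $g\in\prod_{I\in\Theta}\pi^{-1}(XI)$, the following family is thick:
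$$\{A\subseteq\Theta\mid\text{there is $W\in\W$ with $g(I)\in W_I$ for all $I\in A$}\}.$$
\end{itemize}
We verify the assumptions of Lemma \ref{criterion}. For $X\in\D$, take $\pi=\mathrm{id}$ and the single family $(XI\mid I\in\Theta)$. For a pure submodule $Y$ of $X\in\K$, intersect $G$ and all the $W_I$ with $\pi^{-1}(Y)$. Next, suppose that $X\in\K$ and $|\Theta_X(\pi(y))|=\theta$. Apply (b) to the function equal to $y$ on $\Theta_X(\pi(y))$ and to $0$ elsewhere. We find $W\in\W$ with $y\in W_I$ for uncountably many $I$, so $\pi(y)=0$ by (a). Thus $X$ is $\theta$--sparse.

By Lemma \ref{good}, it remains to prove that $X/N\in\K$ for $N=X\cap\NN$, where $\NN$ is a good model with $G,\pi,\W\in\NN$. Note that $N=\pi(G\cap\NN)$. Let $\mathcal H$ be the set of all subgroups generated by captured subsets of $G$. These are subgroups of $G\cap\NN$, and $\mathcal H$ is closed under finite sums.

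Each function from a countable subset of $\Theta$ into a group $H\in\mathcal H$ is an element of $\NN$. Indeed, its range lies in a countable subgroup $H_0\in\NN$. The set of all functions from countable subsets of $\Theta$ to $H_0$ is an element of $\NN$ of cardinality at most $\lambda_0$, hence a subset of $\NN$.

Let $\bar\pi\colon G\to X/N$ be induced by $\pi$, and let $\overline{\W}$ consist of the families $(W_I+H\mid I\in\Theta)$ with $W\in\W$ and $H\in\mathcal H$. This set is upward directed.

For (a), let $B$ be countably infinite and $y\in\bigcap_{I\in B}(W_I+H)$. Choose $h\colon B\to H$ with $y-h(I)\in W_I$ for all $I\in B$. Since $h\in\NN$, elementarity gives $y'\in G\cap\NN$ and $W'\in\W$ such that $y'-h(I)\in W'_I$ for all $I\in B$. Applying (a) to an upper bound of $W$ and $W'$, we get $y-y'\in\Ker\pi$. So $\pi(y)\in N$, that is, $y\in\Ker\bar\pi$.

For (b), we have $\bar\pi^{-1}((X/N)I)=\pi^{-1}(XI)+(G\cap\NN)$. So any $g$ as in (b) for $X/N$ is a sum $g_0+h$, where $g_0\in\prod_I\pi^{-1}(XI)$ and $h\colon\Theta\to G\cap\NN$. Intersect the thick family given by (b) for $g_0$ with the one given by the goodness of $\NN$ for $h$. If $A$ belongs to the intersection, then $h[A]$ generates a group $H\in\mathcal H$, and there is $W\in\W$ with $g(I)\in W_I+H$ for all $I\in A$. This proves (b).
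\end{Proof}

For the positive results we use a theorem of Hrbek, Positselski and Sl\'avik \cite[\S3]{HPS}.

\begin{itemize}
\item[(F5)] Let $R$ be commutative noetherian, and let $\kappa>|\Spec R|$ be a regular uncountable cardinal. Then each flat module is filtered by $<\kappa$--generated flat modules.
\end{itemize}

\begin{Th}\label{noetherian}
Let $R$ be a commutative noetherian ring.
\begin{itemize}
\item[(i)] If $|\Spec R|\ge\beth_\omega$, then ${}^\perp(\D^\perp)\ne\F$.
\item[(ii)] Assume SCH. If $|\Spec R|\ge\aleph_2$, then ${}^\perp(\D^\perp)\ne\F$.
\item[(iii)] Assume that $0^\sharp$ does not exist. Then ${}^\perp(\D^\perp)=\F$ if and only if $\Spec R$ is countable.
\end{itemize}
\end{Th}

\begin{Proof}
If $\Spec R$ is countable, then $\A=\F$ by (F5), (F3) and (F1).

Let $\Spec R$ be uncountable. There is a minimal prime $\q$ with $|\Spec R/\q|=|\Spec R|$. In the noetherian domain $R/\q$, each non--zero prime is a finite sum of primes of height one: by the Principal Ideal Theorem, each of its non--zero generators lies in a prime of height one contained in it. So $R/\q$ has $|\Spec R|$ primes of height one. A non--zero element lies in only finitely many of them, so any infinite set of these primes can serve as $\Theta$ in Notation \ref{domain}.

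In case (i) we apply Proposition \ref{zfc}, and in case (ii) Proposition \ref{sch} under (I). If $0^\sharp$ does not exist, then Jensen's Covering Theorem gives SCH and $(\mu^+)^L=\mu^+$ for all singular $\mu$ \cite[Chapter 18]{J}. The latter implies $\square_\mu$, since $\square_\mu$ holds in $L$. So in case (iii) we can apply Proposition \ref{sch} under (II).

In each case, the quotient field $R_\q\otimes_RR/\q$ of $R/\q$ does not belong to $\A(R/\q)$. By Lemma \ref{up}, the flat module $R_\q$ does not belong to $\A(R)$.
\end{Proof}

\section{Almost disjoint ladders and independence}\label{ladders}

We now show that Theorem \ref{noetherian}(iii) cannot be proved in ZFC, and that $\aleph_2$ is the correct bound in part (ii). Consider the following principle.

\begin{itemize}
\item[(H)] For arbitrarily large regular cardinals $\rho$, there are a stationary set $S\subseteq\rho$ such that $\diamondsuit_S$ holds, and sets $A_\delta\subseteq\delta$ ($\delta\in S$) of cardinality $\aleph_1$ whose pairwise intersections are finite.
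\end{itemize}

\begin{Prop}\label{gluing}
Assume {\rm (H)}, and let $R$ be any ring. Then $\A$ contains each $\le\aleph_1$--presented flat module $F$ of projective dimension at most $1$.
\end{Prop}

\begin{Proof}
There is a pure exact sequence $0\to K\to P\to F\to0$ with $P$ projective and $K$ a direct summand of $R^{(\omega_1)}$. Adding a complement to both $K$ and $P$, we may assume that $K$ is free with a basis $(y_i\mid i<\omega_1)$. Let $C\in\D^\perp$. We must extend a given homomorphism $\varphi\colon K\to C$ to $P$.

Take $\rho\ge|C|$, $S$ and $(A_\delta\mid\delta\in S)$ as in (H), and bijections $\eta_\delta\colon\omega_1\to A_\delta$. For $\delta\in S$, let $K_\delta\subseteq P_\delta$ and $y_{\delta,i}$ be copies of $K\subseteq P$ and $y_i$. For $B\subseteq S$, let $D_B$ be the free module with basis $(d_\alpha\mid\alpha\in\bigcup_{\delta\in B}A_\delta)$, and define $L_B$ by the exact sequence
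$$0\to\bigoplus_{\delta\in B}K_\delta\overset{\iota}{\longrightarrow}D_B\oplus\bigoplus_{\delta\in B}P_\delta\to L_B\to0,\qquad\iota(y_{\delta,i})=d_{\eta_\delta(i)}-y_{\delta,i}.$$
Then $L_S$ is the direct limit of the modules $L_B$ with $B$ finite.

Let $B$ be finite and $\delta\in S\setminus B$. The set $u=\{i\mid\eta_\delta(i)\in\bigcup_{\varepsilon\in B}A_\varepsilon\}$ is finite. The submodule $K_u$ generated by the $y_i$ with $i\in u$ is finitely generated and pure in the projective module $P$, so it is a direct summand of $P$. Eliminating the new generators $d_\alpha$, we see that $L_{B\cup\{\delta\}}$ is the pushout of $K_u\subseteq P$ along a map $K_u\to L_B$. Hence $L_{B\cup\{\delta\}}=L_B\oplus P'$ with $P'\cong P/K_u$ projective. It follows that the $L_B$ with $B$ finite, as well as the direct limits of their countable chains, are projective. By (F2), $L_S\in\D$.

By $\diamondsuit_S$, there are functions $c_\delta\colon\delta\to C$ ($\delta\in S$) such that each function $c\colon\rho\to C$ extends some $c_\delta$. Define $\psi\colon\bigoplus_{\delta\in S}K_\delta\to C$ by
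$$\psi(y_{\delta,i})=c_\delta(\eta_\delta(i))-\varphi(y_i).$$
Since $\Ext^1_R(L_S,C)=0$, we have $\psi=\Psi\iota$ for a homomorphism $\Psi\colon D_S\oplus\bigoplus_{\delta\in S}P_\delta\to C$. Choose $\delta\in S$ such that $\Psi(d_\alpha)=c_\delta(\alpha)$ for all $\alpha\in A_\delta$. Then $\Psi(y_{\delta,i})=\varphi(y_i)$ for all $i<\omega_1$, so the restriction of $\Psi$ to $P_\delta$ extends $\varphi$.
\end{Proof}

For the single cardinal $\rho=\aleph_{\omega+1}$, the consistency of the statement in (H) is due to Hajnal, Juh\'asz and Shelah \cite{HJS1}, \cite[\S2]{HJS2}. Since the modules $C$ are arbitrarily large, we need a proper class of cardinals. We follow their proof, and observe that one forcing handles class many cardinals at once. The forcing is provided by \cite[Theorem 2.2]{HJS2}, in the case of cofinality $\omega$:

\begin{itemize}
\item[(F6)] Let $\mu$ be a singular cardinal of cofinality $\omega$. There is a $\mu^+$--c.c.\ forcing of cardinality at most $2^\mu$ which makes $\mu$ countable and adds a cofinal set $Z\subseteq\mu^+$ with the following property: $Z\cap Y$ is finite whenever $Y\subseteq\mu^+$ belongs to the ground model and has cardinality less than $\mu$ there.
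\end{itemize}

\begin{Prop}\label{forcing}
If the existence of a supercompact cardinal is consistent with ZFC, then so is {\rm GCH + (H)}.
\end{Prop}

\begin{Proof}
By \cite{M}, we may assume that GCH holds and that $\kappa$ is supercompact. Let $\lambda>\kappa$ be a cardinal of cofinality $\omega$, and fix an injection $g\colon[\lambda^+]^{\aleph_0}\to\lambda^+$. Call $U\subseteq\lambda^+$ a \emph{$\mu$--set} if $\mu<\kappa$ is a singular cardinal of cofinality $\omega$, the order type of $U$ is $\mu^+$, and $g$ maps $[U]^{\aleph_0}$ into $U$.

Let $j\colon V\to M$ witness that $\kappa$ is $\lambda^+$--supercompact. The countably infinite subsets of $j[\lambda^+]$ are the sets $j(a)$ with $a\in[\lambda^+]^{\aleph_0}$. So in $M$, the set $j[\lambda^+]$ is a $\lambda$--set with respect to $j(\kappa)$ and $j(g)$. Its supremum belongs to $j(E)$ for each closed unbounded $E\subseteq\lambda^+$. By elementarity, the suprema of the $\mu$--sets, for varying $\mu$, form a stationary subset of $\lambda^+$. As $\kappa<\lambda^+$, there are a single $\mu=\mu(\lambda)<\kappa$, a stationary set $S\subseteq\lambda^+$, and $\mu$--sets $U_\delta$ with $\sup U_\delta=\delta$ for $\delta\in S$.

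We have $|U_\delta\cap U_\varepsilon|<\mu$ for $\delta\ne\varepsilon$. Otherwise the intersection, being closed under $g$, would have cardinality at least $\mu^{\aleph_0}=\mu^+$. It would then be cofinal in both sets, giving $\delta=\varepsilon$.

Now fix $\mu<\kappa$ such that $\mu(\lambda)=\mu$ for a proper class of $\lambda$, and force as in (F6). The forcing has cardinality at most $\mu^+$ and the $\mu^+$--c.c. So $\mu^+$ becomes $\aleph_1$, larger cardinals and cofinalities are preserved, and GCH holds in the extension by a count of nice names.

Consider one of the chosen $\lambda$. The set $S$ remains stationary, because the forcing has cardinality less than $\lambda^+$. Let $t_\delta\colon\mu^+\to U_\delta$ be the increasing enumeration, and put $A_\delta=t_\delta[Z]$. Then $A_\delta\subseteq\delta$ has cardinality $\aleph_1$. For $\varepsilon\ne\delta$, the set $A_\delta\cap A_\varepsilon$ is contained in $t_\delta[Z\cap t_\delta^{-1}(U_\varepsilon)]$, which is finite. Finally, $2^\lambda=\lambda^+$, and $\cf\delta=\omega_1\ne\cf\lambda$ for all $\delta\in S$. By \cite{Sh2}, these two conditions imply $\diamondsuit_S$. So (H) is witnessed by the cardinals $\rho=\lambda^+$.
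\end{Proof}

\begin{Th}\label{consistent}
Assume {\rm (H)}. Then ${}^\perp(\D^\perp)=\F$ for
\begin{itemize}
\item[(i)] each ring of cardinality at most $\aleph_1$ whose flat modules have projective dimension at most $1$, and in particular each right hereditary ring of this cardinality;
\item[(ii)] each commutative noetherian ring of Krull dimension at most $1$ with at most $\aleph_1$ prime ideals.
\end{itemize}
\end{Th}

\begin{Proof}
In both cases, each flat module is filtered by $\le\aleph_1$--presented flat modules. This holds by \cite{BEE} in case (i), and by (F5) in case (ii). Over a commutative noetherian ring, the Krull dimension bounds the projective dimension of flat modules \cite[Seconde partie, \S3.2]{RG}. So Proposition \ref{gluing} and (F1) apply.
\end{Proof}

\begin{Cor}\label{line}
Assume that the existence of a supercompact cardinal is consistent. Let $R$ be a commutative noetherian ring of Krull dimension $1$. In ZFC + GCH, the equality ${}^\perp(\D^\perp)=\F$ holds if $|\Spec R|\le\aleph_0$, fails if $|\Spec R|\ge\aleph_2$, and is undecidable if $|\Spec R|=\aleph_1$. In particular, it is undecidable for $R=\mathbb C[x]$.
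\end{Cor}

\begin{Proof}
The first two cases are covered by Theorem \ref{noetherian} and its proof. In the third case, the equality fails for all such rings in $L$ by Theorem \ref{noetherian}(iii), and holds for all of them in the model of Proposition \ref{forcing} by Theorem \ref{consistent}. In both models, $\mathbb C[x]$ has $\aleph_1$ prime ideals.
\end{Proof}

\begin{Remark}
Theorem \ref{consistent}(i) shows that the ring of Theorem \ref{main} is minimal in a second sense. Granted the consistency of a supercompact cardinal, ZFC does not provide a counterexample to (1) of cardinality $\aleph_1$ and global dimension $1$.

Two points about question (3) remain open. We do not know whether $\beth_\omega$ can be lowered in Theorem \ref{noetherian}(i); the corresponding problem for families of sets is discussed in \cite[\S3]{K}. Nor do we know whether $\A=\F$ is consistent for $\mathbb C[x,y]$. By Theorem \ref{noetherian}(iii), it would imply that $0^\sharp$ exists.
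\end{Remark}

\end{document}
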